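\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Var}{{\rm Var}\,}

\begin{document}
\title{\bf Power spectrum and missing level statistics for an unknown loss mechanism in chaotic systems with violated time reversal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formulas used to determine the fraction of missing levels from spectral fluctuations assume that levels are lost independently. This fails when resonances overlap. We remove the assumption for the Gaussian unitary ensemble and allow the loss or displacement of a level to depend in an arbitrary, unknown way on all levels within a finite distance. We prove that the observed two-point correlation function still determines the fraction of missing levels, and we construct estimators whose error decays almost as the inverse square root of the number of levels. We also obtain the two leading terms of the number variance and of the power spectrum for every such mechanism. Without a restriction on the range, the missing fraction cannot be determined by any statistic.
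\end{abstract}

\maketitle

{\it Introduction.}---
According to the Bohigas-Giannoni-Schmit conjecture~\cite{BGS}, the levels of a classically chaotic system without time-reversal invariance fluctuate like the eigenvalues of the Gaussian unitary ensemble (GUE)~\cite{Mehta}. A measurement usually yields only a fraction $\varphi$ of these levels. For levels that are lost independently, the number variance was derived in Ref.~\cite{Bohigas2004} and an approximation to the power spectrum in Ref.~\cite{Molina2007}. For the GUE, at large interval length $L$ and small frequency $\tilde k$, they give
\begin{equation}
\sigma^2(L)\simeq(1-\varphi)L+\frac{\varphi^2}{\pi^2}\ln L,\qquad
\langle s(\tilde k)\rangle\simeq\frac{1-\varphi+\varphi^2\tilde k}{4\pi^2\tilde k^2}.
\label{random}
\end{equation}
Bia{\l}ous {\it et al.}~\cite{Bialous2016} based a procedure for the determination of $\varphi$ on this theory and found $\varphi=0.965\pm0.005$ for microwave networks. The theory has since been applied to other ensembles~\cite{Che2021,Bialous2021,Hita2023}, and the accuracy of such fits has been tested by simulation~\cite{Mulhall2011,Casal2021}. For complete spectra the power spectrum is now known exactly~\cite{Riser2017,Riser2023}.

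A main cause of missing levels, however, is the overlap of close resonances, and this loss depends on the spectrum itself. It produces measurable deviations from the formulas for independent loss, which have been modeled numerically with a chosen resolution threshold~\cite{Lawniczak2018,Bialous2021}. The analytical expressions in the recent review~\cite{Akhshani2026} still assume independence. To our knowledge it has not been settled whether the fluctuations determine $\varphi$ at all when the mechanism is unknown.

In this Letter we prove that they do, for every mechanism of finite range. The tail of the observed two-point function always oscillates, and its lowest positive frequency is exactly the density of the {\it complete} spectrum. This leads to the estimator~(\ref{estimator}), which needs no model of the loss. We also generalize Eq.~(\ref{random}) to all these mechanisms, in Eqs.~(\ref{variance}) and~(\ref{power}), and show that its leading terms never vanish when levels are missing.

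{\it Model of the measurement.}---
The complete spectrum is the bulk limit of the GUE with density $\rho$. Its correlation function at a tuple $Y$ of points is $\det K(Y)$, where
\[
K(Y)=[K(x-y)]_{x,y\in Y},\qquad K(x)=\frac{\sin\pi\rho x}{\pi x}.
\]
Each level carries a mark, which may represent its width, its strength or noise. The marks are identically distributed and independent of each other and of the levels. A {\it local rule} of range $R$ is any measurable, translation-invariant prescription that decides from the marked levels in $[x-R,x+R]$ whether the level $x$ is recorded and, if so, at which position $x+\Delta$, with $|\Delta|\le R$. We require only that the recorded positions be distinct and that their density $\rho_o=\varphi\rho$ be positive. Independent loss, the merging of doublets, the masking of a weak line by a strong neighbor and bounded reading errors are all included. We define the response
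\begin{equation}
g=\dd\rho_o/\dd\rho\quad\text{at fixed rule}.
\label{g}
\end{equation}
In the derivations we choose units with $\rho=1$. Constants may depend on the rule.

Let $p(Z;\dd\Delta)$ be the probability, averaged over the marks, that a level at $0$ with the set of neighbors $Z\subset[-R,R]$ is recorded in $\dd\Delta$. By inclusion and exclusion, $p(Z)=\sum_{Z'\subset Z}\tilde p(Z')$ with $\tilde p(Z)=\sum_{Z'\subset Z}(-1)^{|Z\setminus Z'|}p(Z')$. Let $\nu$ be the image of $\sum_{m\ge0}\tilde p(z_1,\dots,z_m;\dd\Delta)\,\dd^mz/m!$ under the map to the tuple $Y=(0,z_1,\dots,z_m)-\Delta$. This is a real signed measure on nonempty tuples in $[-2R,2R]$, and it does not depend on $\rho$. Its total variation on tuples of $m+1$ points is at most $(4R)^m/m!$. Two lines recorded at a distance $d>4R$ are decided in disjoint windows. The observed density and two-point correlation function are therefore
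\begin{equation}
\rho_o=\int\dd\nu(Y)\det K(Y),\qquad
r_2(d)=\iint\dd\nu(Y)\,\dd\nu(Y')\det K\big(Y\cup(Y'+d)\big).
\label{series}
\end{equation}
By Hadamard's inequality, an $m\times m$ determinant with entries bounded by $C$ is at most $C^mm^{m/2}$ in modulus. Hence these series converge absolutely and uniformly, also when $K$ is replaced by other uniformly bounded entries.

We need one auxiliary fact: {\it for each $n$, the observed $n$-point cluster function is absolutely integrable over $n-1$ of its arguments.} Related estimates appear in Refs.~\cite{Soshnikov1998,Biscio2016,BYY2019}. We give a proof that covers all local rules.

First ignore the shifts. Fix $x_1,\dots,x_n$, and let $J_1,J_2,\dots$ be the connected components of the union of their windows. Given the spectrum, decisions in different components are independent. The correlation function of each subset of the $x_i$ thus has an expansion like~(\ref{series}). In its determinants, multiply the block with rows in $J_u$ and columns in $J_v$, $u\ne v$, by a variable $t_{uv}$. Put $h(x)=1/(2+|x|)$ and $h_{uv}=h({\rm dist}(J_u,J_v))$. For $|t_{uv}|\le1/h_{uv}$ all entries are bounded. The cluster function formed from the modified correlation functions is then analytic in $t$ and bounded uniformly in the $x_i$.

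Each of its monomials defines a directed multigraph on the components. Every vertex has equal in- and out-degree, because the monomials arise from permutations. Disconnected graphs do not occur: if all $t_{uv}$ across a cut are zero, the correlation functions factorize and the cluster function vanishes. The remaining graphs are connected and balanced, hence strongly connected. Cauchy's estimate and $h_{uv}\le1/2$ bound the cluster function at $t_{uv}=1$ by
\[
C\sum_{\Gamma}\prod_{(u,v)\in\Gamma}h_{uv},
\]
where $\Gamma$ runs over strongly connected graphs without repeated directed edges. Such a graph is built from one vertex by successively attaching paths with both ends in the part already built. Integrate over the inner vertices of these paths in reverse order. Each path with inner vertices gives a convolution of at least two factors $h$. This is bounded by Young's inequality, since $h\in L^q$ for all $q>1$. Relative positions within a component are bounded, so the claim follows. With shifts, the same proof applies when correlation functions are read as measures in the shifts and the modulus as the total variation.

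In particular, every cumulant of the number of observed levels in an interval of length $L$ is $O(L)$, and its ratio to $L$ converges as $L\to\infty$.

{\it Fluctuations in the observed spectra.}---
We begin with the two-point function. In Eq.~(\ref{series}) we treat the distance and the phase as independent variables,
\begin{equation}
\Psi(d,\alpha)=\iint\dd\nu(Y)\,\dd\nu(Y')
\det\begin{pmatrix}K(Y)&B\\B^T&K(Y')\end{pmatrix},\qquad
B_{xy}=\frac{\sin\pi(\alpha+y-x)}{\pi(d+y-x)},
\end{equation}
so that $r_2(d)=\Psi(d,d)$. For real $\alpha$, the function $\Psi$ is analytic in $1/d$ and uniformly bounded for complex $|d|\ge8R$. The entries of $B$ and $B^T$ occur in pairs. Each is of order $1/d$ and linear in $e^{\pm i\pi\alpha}$. Restoring $\rho$, we obtain for large $d$ a convergent expansion
\begin{equation}
r_2(d)=\rho_o^2+\sum_{j\ge2}\ \sum_{|m|\le j/2}c_{jm}\frac{e^{2\pi im\rho d}}{d^{\,j}}.
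\label{tail}
\end{equation}

To study the coefficients we set $d=i\eta$ with $\eta\ge8R$. For ${\rm Im}\,z>0$ one has $1/(2\pi iz)=-\int_0^\infty e^{2\pi ikz}\dd k$. This gives
\begin{equation}
B_{xy}=\int e^{2\pi ik(y-x)}\dd\mu(k),\qquad
\mu=e^{-i\pi\alpha}\mu_--e^{i\pi\alpha}\mu_+,
\label{mu}
\end{equation}
where $\mu_\pm$ is the {\it positive} measure $e^{-2\pi\eta(k\mp1/2)}\dd k$ on $k>\pm1/2$. For $\mathbf k=(k_1,\dots,k_n)$ let $E_{\mathbf k}$ be the matrix $[e^{2\pi ik_jy}]_{y\in Y,\,j\le n}$, and define
\begin{equation}
M_n(\mathbf k,\mathbf k')=(-1)^n\int\dd\nu(Y)
\det\begin{pmatrix}K(Y)&E_{\mathbf k'}\\E_{\mathbf k}^T&0\end{pmatrix}.
\label{M}
\end{equation}
By Hadamard's inequality $M_n$ is entire, and $\sum_nC^n\sup|M_n|/n!<\infty$ for every $C$, the supremum being over real arguments. The same bound justifies the interchanges of sums and integrals that follow.

Write $A=K(Y)$ and $A'=K(Y')$, which are invertible for distinct points. Let $\Lambda^n$ denote the matrix of $n\times n$ minors and put $e_{\mathbf k}=\Lambda^nE_{\mathbf k}$. By the Cauchy-Binet formula, $M_n=\int\dd\nu\,\det A\;e_{\mathbf k}^T(\Lambda^nA^{-1})e_{\mathbf k'}$. Moreover,
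\begin{align*}
\det\begin{pmatrix}A&B\\B^T&A'\end{pmatrix}
&=\det A\,\det A'\sum_{n\ge0}(-1)^n\Tr\Lambda^n\big(A^{-1}BA'^{-1}B^T\big),\\
\Lambda^nB&=\frac1{n!}\int\overline{e_{\mathbf k}(Y)}\,e_{\mathbf k}(Y')^T\dd\mu^{\otimes n}(\mathbf k).
\end{align*}
Insert the second identity and its transpose into the first. The trace splits into a factor depending on $Y$ and one depending on $Y'$. Their integrals are complex conjugates, because $\nu$ is real and $A,A'$ are real symmetric. Thus
\begin{equation}
\Psi(i\eta,\alpha)=\varphi^2+\sum_{n\ge1}\frac{(-1)^n}{n!^2}\int|M_n(\mathbf k,\mathbf k')|^2\,\dd\mu^{\otimes2n}.
\label{squares}
\end{equation}

As $\eta\to\infty$, the measure $2\pi\eta\mu_\pm$ tends to a unit mass at $\pm1/2$, and the terms with $n\ge2$ are $O(\eta^{-4})$. Since $\partial_\rho K(x)=\cos\pi x$ at $\rho=1$, differentiating $\rho_o$ in Eq.~(\ref{series}) shows that $M_1(\pm\frac12,\mp\frac12)=g$. With $a=M_1(\frac12,\frac12)=\overline{M_1(-\frac12,-\frac12)}$ we read off the terms $j=2$ of Eq.~(\ref{tail}),
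\begin{equation}
r_2(d)=\varphi^2-\frac{g^2-|a|^2\cos2\pi d}{2\pi^2d^2}+O(d^{-3}).
\label{leading}
\end{equation}

The number $N_o(T)$ of observed levels in $[0,T]$ has the variance $\varphi T+2\int_0^T(T-x)[r_2(x)-\varphi^2]\dd x$, where at short distances $r_2$ may be a measure. Inserting Eq.~(\ref{leading}) and rescaling to unit observed spacing, $L=\varphi T$, we find the number variance
\begin{equation}
\sigma^2(L)=\chi L+\frac{g^2}{\pi^2}\ln L+{\rm const}+O(1/L),\qquad
\chi=1+\frac2\varphi\int_0^\infty[r_2(x)-\varphi^2]\,\dd x.
\label{variance}
\end{equation}

Next we turn to the power spectrum~\cite{Relano2002}. Let $\epsilon_q$ be the rescaled observed levels, counted from a typical one. Their spacings $s_q=\epsilon_{q+1}-\epsilon_q$ form a stationary sequence. For $N$ spacings put $\delta_q=\epsilon_q-\epsilon_0-q(\epsilon_N-\epsilon_0)/N$ and $s(\tilde k)=N^{-1}|\sum_{q<N}\delta_qe^{-2\pi i\tilde kq}|^2$, with $\tilde k=1/N,2/N,\dots$. Then $4\sin^2(\pi\tilde k)s(\tilde k)$ is the periodogram of the spacings. As $N\to\infty$ its mean converges weakly to $\sum_q(\langle s_0s_q\rangle-1)e^{2\pi i\tilde kq}$. We claim that in this limit
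\begin{equation}
4\sin^2(\pi\tilde k)\,\langle s(\tilde k)\rangle=\chi+g^2\tilde k+o(\tilde k)
\label{power}
\end{equation}
after averaging over a frequency band of fixed relative width. Precisely, we put $\tilde k=\kappa v$, average over any smooth probability density $w(v)$ with compact support in $(0,\infty)$, and let $\kappa\to0$.

For the proof let $\mathcal N(L)=L+D(L)$ count the levels within a distance $L$ to the right of a fixed energy. The spacing that covers this energy is selected with a weight equal to its length. Hence $\int_0^\infty{\rm Prob}[\mathcal N(L)=q]\,\dd L$ equals $\langle s_0s_q\rangle$ for $q\ge1$ and $\langle s_0^2\rangle/2$ for $q=0$. The latter is finite because $\langle D^4\rangle=O(L^2)$ for large $L$. Put $G(u)=\int w(v)\cos(2\pi uv)\dd v$. By Poisson summation $\sum_{q\in\mathbb Z}G(\kappa q)=0$ for small $\kappa$. The band average of the left side of Eq.~(\ref{power}) is therefore
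\begin{equation}
\sum_{q\in\mathbb Z}\langle s_0s_q\rangle G(\kappa q)=2\int_0^\infty\langle G(\kappa L+\kappa D)\rangle\,\dd L.
\label{band}
\end{equation}
This is a band-averaged counterpart of the representation in Ref.~\cite{Riser2023}.

Expand the integrand to fourth order in $\kappa D$. The orders zero and one vanish, as $\int_0^\infty G=0$ and $\langle D\rangle=0$. The second order is $\kappa^2\int_0^\infty G''(\kappa L)\sigma^2(L)\dd L$. Integration by parts gives
\[
\int_0^\infty G''\dd u=0,\qquad\int_0^\infty uG''\dd u=1,\qquad
\int_0^\infty G''\ln u\,\dd u=\pi^2\!\int vw(v)\,\dd v.
\]
By Eq.~(\ref{variance}) the second order thus equals $\chi+g^2\kappa\int vw\,\dd v+O(\kappa^2|\ln\kappa|)$. The cumulant estimate yields $\langle D^3\rangle={\rm const}\cdot L+o(L)$ and $\langle D^4\rangle=3\chi^2L^2+o(L^2)$. Since $\int_0^\infty uG'''\dd u=\int_0^\infty u^2G''''\dd u=0$, the orders three and four are $o(\kappa)$. On the event $|D|\le L/2$ the remainder contributes at most
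\[
C\kappa^5\int_0^\infty(1+L)^{5/2}(1+\kappa L)^{-4}\dd L=O(\kappa^{3/2}).
\]
On the complement it contributes $O(\kappa^5)$, because there $|D|^5\le(2/L)^9D^{14}$, whose mean is $O(L^{-2})$ for large $L$. This proves Eq.~(\ref{power}).

For independent loss $g=\varphi$ and $\chi=1-\varphi$, and Eq.~(\ref{random}) is recovered. The relation $\chi+g=1$ is thus a necessary condition for independence that can be tested without knowing $\varphi$.

Overlap violates this relation. Suppose that a level is lost when its lower neighbor is closer than $\gamma$. Let $P(s)=\pi^2s^2/3-2\pi^4s^4/45+\pi^6s^6/315-\dots$ be the GUE spacing distribution~\cite{Mehta} and $I(s)$ its integral. Then $\rho_o=\rho[1-I(\rho\gamma)]$, so that $\varphi=1-I(\gamma)$ and $g=\varphi-\gamma P(\gamma)$. As $\gamma\to0$,
\begin{equation}
g=1-4(1-\varphi)+o(1-\varphi),\qquad
\chi=(1-\varphi)-\tfrac{93}{35}(1-\varphi)^2+o\big((1-\varphi)^2\big).
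\label{overlap}
\end{equation}
To obtain $\chi$, note that $\varphi\chi$ is also the variance per unit length of the number of lost levels, since the complete spectrum has logarithmic variance. Distances $|d|\le\gamma$ contribute $O(\gamma^7)$ to the integral of their connected two-point function. For $d>\gamma$ use the expansion~(\ref{series}) for the lost levels, and subtract the first row and column of each tuple from the second. The connected term with $m,m'\ge1$ neighbors is then $O(\gamma^{m+m'+4}(1+d)^{-2})$, with summable constants. Only $m=m'=1$ survives division by $(1-\varphi)^2\sim(\pi^2\gamma^3/9)^2$. Its limit is the normalized Gram determinant minus one, $|\det H|^2-\Tr HH^\dagger$, where
\[
H_{ij}(d)=\int_{-1/2}^{1/2}u_i(k)u_j(k)e^{2\pi ikd}\dd k,\qquad u_0=1,\quad u_1=\sqrt{12}\,k.
\]
Here $\det H=\int_{-1}^12(1-|k|)^3e^{2\pi ikd}\dd k$. By Parseval's identity the integral over $d$ is $\frac87-\frac{24}5=-\frac{128}{35}$. Hence $\varphi\chi=(1-\varphi)-\frac{128}{35}(1-\varphi)^2+o((1-\varphi)^2)$, which gives Eq.~(\ref{overlap}).

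For $\varphi=0.965$ the series for $P(s)$ yields $\gamma\simeq0.326$ and $g^2\simeq0.75$, whereas $\varphi^2\simeq0.93$. Interpreted with Eq.~(\ref{random}), the $1/\tilde k$ term would indicate $13\%$ of missing levels instead of $3.5\%$. The $1/\tilde k^2$ term gives the correct fraction to first order, which is consistent with the good fit in Ref.~\cite{Bialous2016}, but it is biased at second order.

{\it Missing level statistics.}---
We first show that the power spectrum reveals every local loss: {\it if $\varphi<1$, then $\chi>0$.} The idea that bounded fluctuations force a periodic structure is taken from Ref.~\cite{AGL2001}. For related work on the variance of pair statistics see Refs.~\cite{Frommer2026,Bjorklund2026}.

Assume $\chi=0$. Shifts change $N_o(T)$ by an amount of bounded variance, so we may omit them. Let $N_c(T)$ count the complete spectrum and put $Q_T=N_o(T)-gN_c(T)-(\varphi-g)T$. Its variance is computed as before, with $g$ times the unit mass at $Y=(0)$ subtracted from $\nu$. This replaces $M_1$ by $M_1-g$ and removes the logarithm. There is no linear term either, since $\Var N_o$ and $\Var N_c$ are $O(\ln T)$. Hence $Q_T$ is bounded in $L^2$.

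Let $\theta$ be the unit translation and $U$ a weak limit point of $(Q_1+\dots+Q_T)/T$. From $Q_{T+1}=Q_1+Q_T\circ\theta$ we get $Q_T=U-U\circ\theta^T$ for integer $T$. Put $F=e^{2\pi iU}$ and $z=e^{-2\pi ig}$. Since $N_o$ is an integer,
\begin{equation}
\big\langle\overline F\,(F\circ\theta^T)\,z^{N_c(T)}\big\rangle=e^{2\pi i(\varphi-g)T}.
\label{phase}
\end{equation}
On the other hand, for any $F_1,F_2\in L^2$ the average $\langle F_1(F_2\circ\theta^T)z^{N_c(T)}\rangle$ tends to $\langle F_1\rangle\langle F_2\rangle$ if $z=1$, and to zero otherwise. It suffices to check this for products of unimodular factors over the marked levels in a bounded interval, as these span a dense subspace. The average is then a Fredholm determinant $\det[1+(W-1)K]$. Here $|W|\le1$, with $W=z$ on $(C,T-C)$ and $W=1$ outside $(-C,T+C)$. For $z=1$ the Fredholm series factorizes as $T\to\infty$. For $z\ne1$ we use that $K$ is a projection. The squared modulus is the determinant, on the range of $K$, of
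\[
K\overline WKWK=K|W|^2K-K\overline W(1-K)WK.
\]
It is therefore at most
\[
e^{-\Tr K\overline W(1-K)WK}=\exp\Big[-\tfrac12\iint|W(x)-W(y)|^2K(x-y)^2\dd x\,\dd y\Big],
\]
and the integral diverges like $\ln T$. Equation~(\ref{phase}) now forces $z=1$, so $g$ is an integer. It then forces $e^{2\pi i\varphi T}$ to converge, so $\varphi=1$.

As Eq.~(\ref{overlap}) shows, the relation between $\chi$ and $\varphi$ depends on the rule. The frequencies in Eq.~(\ref{tail}) do not. Harmonic expansions of this kind are familiar from one-dimensional quantum fluids~\cite{Haldane1981}, but their amplitudes are not universal, and one might expect a suitable rule to cancel the first harmonic. Our main result is that this is impossible:

{\it For every local rule, $c_{j1}\ne0$ for some $j$. Consequently, if two GUE spectra observed through any two local rules have the same $r_2(d)$ for all large $d$, they have the same $\rho$ and the same $\varphi$.}

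To prove it, let $\psi(d)=\sum_jc_{j1}d^{-j}$ be the coefficient of $e^{2\pi i\alpha}$ in $\Psi(d,\alpha)$. In the $n$th term of Eq.~(\ref{squares}) this coefficient arises from choosing $\mu_+$ in $n+1$ variables and $\mu_-$ in the other $n-1$. By Eq.~(\ref{mu}) every such choice has the sign $(-1)^n(-1)^{n+1}=-1$. There are thus no cancellations:
\begin{equation}
-\psi(i\eta)=\sum_{n\ge1}\frac1{n!^2}
\sum_{\substack{\tau\in\{\pm1\}^{2n}\\ \tau_1+\dots+\tau_{2n}=2}}
\int|M_n|^2\,\dd\mu_{\tau_1}\cdots\dd\mu_{\tau_{2n}}.
\end{equation}
If this were zero, each $M_n$ with $n\ge1$ would vanish when all its arguments exceed $1/2$. Being entire, it would vanish identically. Now expand the identity $\det[K(Y)-K(Y)]=0$ in minors of the second matrix, whose entries are $\int_{-1/2}^{1/2}e^{2\pi ik(y-x)}\dd k$. Integrating over $\nu$ gives the sum rule
\begin{equation}
\varphi=\sum_{n\ge1}\frac{(-1)^{n+1}}{n!}\int_{[-1/2,1/2]^n}M_n(\mathbf k,-\mathbf k)\,\dd^nk.
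\end{equation}
Since $\varphi>0$, the $M_n$ cannot all vanish. Hence $\psi(i\eta)<0$, and some $c_{j1}$ is nonzero.

The expansion~(\ref{tail}) is unique, because a nonzero finite sum of oscillating exponentials does not tend to zero. Its lowest positive frequency is $\rho$ and its constant term is $\rho_o^2$. This determines $\varphi=\rho_o/\rho$ and completes the proof.

The frequency can be extracted from a single spectrum. Let $x_i$ be the observed levels in $[0,T]$. Suppose that the density is known roughly, $\rho_1<\rho<\rho_2$ with $\rho_2<2\rho_1$. Choose a function $b$ whose Fourier transform $\hat b(k)=\int b(x)e^{-2\pi ikx}\dd x$ is smooth, equals one on $[\rho_1,\rho_2]$ and has compact support in $(0,2\rho_1)$. For an integer $p$ put $X=T^{1/(2p)}$ and
\begin{equation}
\begin{gathered}
Z_T(d)=\frac1T\sum_{i,j}b(d-x_j+x_i),\\
\hat\rho=\frac1{2\pi}\sum_{l=1}^p\frac{(-1)^{p-l}\,l^p}{l!\,(p-l)!}\,{\rm Im}\frac{Z_T'(lX)}{Z_T(lX)},\qquad
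\hat\varphi=\frac{N_o(T)}{T\hat\rho}.
\end{gathered}
\label{estimator}
\end{equation}
Let $j_1$ be the first index with $c_{j_11}\ne0$. It is finite by the main result. It equals $2$ whenever $a\ne0$, for example for independent loss ($a=\varphi$) and for overlap with small $\gamma$ ($a\to1$). {\it For every local rule and every $p>j_1$,}
\begin{equation}
\hat\varphi-\varphi=O\big(T^{-1/2+j_1/(2p)}\big)\quad\text{\it in probability}.
\label{rate}
\end{equation}

Indeed, $\langle Z_T(d)\rangle=Z(d)+O((1+d)/T)$, where $Z=\varphi b+b*r_2$. In the convolution with Eq.~(\ref{tail}), expand $(d-x)^{-j}$ in $x$ for $|x|<d/2$. The rest of the integral decays faster than any power of $d$. By the choice of $\hat b$, the moments $\int b(x)x^le^{-2\pi imx}\dd x$ equal $\delta_{m1}\delta_{l0}$. Hence $Z(d)$ and $Z'(d)$ agree with $e^{2\pi id}\psi(d)$ and its derivative to all orders in $1/d$. Since $\psi\sim c_{j_11}d^{-j_1}$, we get $Z'/Z=2\pi i+\psi'/\psi$ to all orders, where $\psi'/\psi$ is a power series in $1/d$ without constant term. The weights in Eq.~(\ref{estimator}) are those of Richardson extrapolation: they sum to one and annihilate $l^{-1},\dots,l^{-(p-1)}$. With $Z$ in place of $Z_T$ the error of $\hat\rho$ is therefore $O(X^{-p})=O(T^{-1/2})$.

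For the statistical error, expand $\Var[TZ_T(d)]$ in cumulants of the four points involved. In each term some block of the partition links the two pairs, so the blocks are connected by the two factors $b$. Integrate the positions of the blocks along a spanning tree, using $b\in L^1\cap L^\infty$. Integrate the relative positions within blocks using the integrability of the cluster functions. One free integration over $[0,T]$ remains. Thus $\Var Z_T(d)=O(1/T)$ uniformly in $d$, and likewise for $Z_T'$. Dividing by $|Z(lX)|\ge{\rm const}\cdot X^{-j_1}$ gives an error $O(X^{j_1}T^{-1/2})$, which tends to zero for $p>j_1$. Finally $N_o(T)/T-\varphi=O(T^{-1/2})$ in probability, and Eq.~(\ref{rate}) follows.

As $p$ grows, the exponent approaches $1/2$, which cannot be exceeded even if the loss is known to be independent. For two values of $\varphi\in(0,1)$ that differ by $T^{-1/2}$, the relative entropy of the losses in $[0,T]$ stays bounded. No estimator therefore has an error $o(T^{-1/2})$ uniformly on an interval of values of $\varphi$.

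Some restriction on the range is necessary. Goldman and Lyons~\cite{Goldman2010,Lyons2014} proved that two determinantal processes with locally trace-class kernels $0\le K_1\le K_2\le1$ can be coupled so that the first is a subset of the second. The sine kernels with densities $\varphi\rho$ and $\rho$ are Fourier projections onto nested intervals, so this theorem applies. For every $\varphi$ there is thus a nonlocal random selection of levels whose outcome has exactly the statistics of a complete GUE spectrum.

{\it Conclusions.}---
The determination of the fraction of missing levels from spectral fluctuations, carried out in Ref.~\cite{Bialous2016} under the assumption of independent loss, is possible for every loss mechanism of finite range. Any such loss produces a $1/\tilde k^2$ term in the power spectrum. The coefficient of the $1/\tilde k$ term is set by the response $g$, which differs appreciably from $\varphi$ when resonances overlap. The fraction itself is fixed by the period of the tail of the two-point function, and can be estimated from it with a nearly optimal exponent. These results assume that the complete spectrum follows the bulk GUE, so they omit the contributions of short periodic orbits and do not cover the other symmetry classes. The error bound~(\ref{rate}) is asymptotic, and the performance of the estimator for sequences of a few hundred levels remains to be tested.

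\end{document}
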